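\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\inte}{int}
\newcommand{\so}{\mathfrak{s}}
\newcommand{\ra}{\mathfrak{r}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title{The integral rigidity of partial inverse semigroup actions}
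\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a partial action of an inverse semigroup $S$ on a locally compact Hausdorff zero-dimensional space $X$, we ask when the crossed product $A_R(X)\rtimes S$ and its diagonal determine the groupoid of germs $S\ltimes X$. We prove that they do if $R$ is indecomposable, no prime number is invertible in $R$, and certain subgroups of the isotropy groups are abelian. The groupoid need not be Hausdorff or topologically principal, and it need not satisfy the local bisection hypothesis. In particular, an ample groupoid is determined by its integral Steinberg algebra and diagonal whenever the diagonal is maximal commutative, and whenever the isotropy is abelian. This extends theorems of Cordeiro and Beuter and of Steinberg. We also prove that the condition on primes is necessary, and we construct two non-isomorphic minimal effective groupoids whose Steinberg algebras admit a diagonal-preserving isomorphism over every ring.
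\end{abstract}

\maketitle

\section{Introduction}

Renault showed in \cite{Renault} that a second-countable, Hausdorff, topologically principal \'etale groupoid can be recovered from its reduced C*-algebra and the diagonal subalgebra. Li \cite{Li} used this to characterize continuous orbit equivalence of partial group actions, and analogues of Renault's theorem for Steinberg algebras were obtained in \cite{ABHS,CR,Steinberg}.

Cordeiro and Beuter \cite{CB} brought these ideas to partial actions of inverse semigroups. They identified the crossed product $A_R(X)\rtimes S$ with the Steinberg algebra of the groupoid of germs $S\ltimes X$. They then proved \cite[Theorem 8.15]{CB} that, for almost ample partial actions and an indecomposable ring $R$, continuous orbit equivalence, isomorphism of the groupoids of germs and diagonal-preserving isomorphism of the crossed products all coincide, provided that both groupoids are Hausdorff and topologically principal.

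The passage from algebras to groupoids in that theorem is due to Steinberg \cite{Steinberg}, whose result is, as far as we know, still the most general one for untwisted Steinberg algebras. It applies to two Hausdorff groupoids, one of which satisfies the \emph{local bisection hypothesis}: every normalizer of the diagonal is supported on a bisection. The twisted version \cite{Nine} has the same assumptions. The approaches of \cite{BiceClark,BJK} start from a semigroup which plays the role of the functions supported on bisections, and the C*-algebraic theorem of \cite{CRST} asks for Hausdorff groupoids in which the interior of the isotropy is abelian and torsion-free.

Two common features of groupoids of germs are left out. The first is torsion: if a group element of order $5$ acts trivially, then the local bisection hypothesis fails even over $\Z$. The second is the failure of the Hausdorff property. In that case elements of the algebra need not be continuous, and effectiveness no longer makes the diagonal maximal commutative, as Exel observed for C*-algebras \cite{ExelNH}; see also \cite{EP}.

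In this article we deal with both. We attach to each unit $x$ of an ample groupoid a subgroup of its isotropy group, which we call the \emph{linear isotropy group}. For Hausdorff groupoids these groups form the interior of the isotropy, and in general they are all trivial exactly when the diagonal is maximal commutative. Our main result, Theorem \ref{thm:reconstruction}, is the following. \emph{Let $R$ be an indecomposable commutative ring in which no prime number is invertible, and let $\G$ and $\HH$ be ample groupoids, not necessarily Hausdorff. If the linear isotropy groups of $\G$ are abelian and there is a diagonal-preserving ring isomorphism $A_R(\HH)\to A_R(\G)$, then $\HH\cong\G$.} Nothing is assumed about $\HH$. The resulting statement for partial actions, Theorem \ref{thm:main}, contains \cite[Theorem 8.15]{CB}. Over $\Z$ it applies, for instance, whenever the isotropy is abelian, and whenever the complex crossed product is simple.

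Since normalizers need not be supported on bisections, we construct a retraction from normalizers to bisections. This is done in three steps. An integrality argument confines each fibre of a normalizer to one coset of a linear isotropy group. A natural retraction of the normalized units of a commutative group ring then selects an arrow in that coset. Finally, we prove that this arrow depends continuously on the fibre, although the support of the normalizer need not be open.

The last section shows that the hypotheses are needed. If some prime is invertible in $R$, the theorem fails for minimal, topologically principal groupoids with finite abelian isotropy and maximal commutative diagonal. We therefore determine exactly the indecomposable rings over which it holds (Corollary \ref{cor:dichotomy}). We also show that there is no ring over which effectiveness and topological principality suffice (Theorem \ref{thm:integralexample}).

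\section{Preliminaries}

\subsection*{Ample groupoids and partial actions}

We follow the notation of \cite{CB}. An \emph{ample groupoid} is an \'etale groupoid $\G$ whose unit space $X=\G^{(0)}$ is Hausdorff and has a basis of compact-open sets. We never assume that $\G$ is Hausdorff unless we say so. We write $\so$ and $\ra$ for the source and range maps, $\G_x=\so^{-1}(x)$, $\G_x^y=\G_x\cap\ra^{-1}(y)$ and $\Iso(\G)=\bigcup_x\G_x^x$. The groupoid is \emph{effective} if $\inte\Iso(\G)=X$, \emph{topologically principal} if the units with trivial isotropy are dense, and \emph{minimal} if all orbits are dense.

The compact-open bisections form an inverse semigroup $\G^a$. For $U\in\G^a$ and $x\in\so(U)$, let $Ux$ be the arrow of $U$ with source $x$, and let $\tau_U(x)=\ra(Ux)$. The maps $\tau_U$ form the topological full pseudogroup $[[\G]]$. Since $\so(U\cap V)$ is open,
\begin{equation}\label{eq:germ}
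Ux=Vx\quad\Longrightarrow\quad Uy=Vy\text{ for all $y$ near $x$}.
\end{equation}

Let $\theta=(\{X_s\}_{s\in S},\{\theta_s\}_{s\in S})$ be a topological partial action, in the sense of \cite{CB}, of an inverse semigroup $S$ on a locally compact Hausdorff zero-dimensional space $X$. Its groupoid of germs $S\ltimes X$ is ample. Its arrows are the classes $[s,x]$ with $x\in X_{s^*}$, where $[s,x]=[t,x]$ if $x\in X_{u^*}$ for some $u\leq s,t$. We call $\theta$ effective or topologically principal if $S\ltimes X$ is so.

\subsection*{Steinberg algebras and their fibres}

Throughout, $R$ is a nonzero commutative unital ring. The Steinberg algebra $A_R(\G)$ is the $R$-span of the functions $1_U$, $U\in\G^a$, under convolution. Its \emph{diagonal} $D_R(\G)$ is the span of those $1_U$ with $U\subseteq X$. An isomorphism is \emph{diagonal-preserving} if it maps one diagonal onto the other. We put $\supp f=\{g:f(g)\neq0\}$, and we use the $R$-linear involution $f^*(g)=f(g^{-1})$.

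For $Z\subseteq\G$, let $R[Z]$ be the free $R$-module on $Z$. Then $R[\G]$ is a ring, in which non-composable arrows have product zero. It has an $R$-linear involution given by $g^*=g^{-1}$, and $\eps(v)$ denotes the sum of the coefficients of $v$. The \emph{fibre} of $f\in A_R(\G)$ at $x\in X$ is
\[f_x=\sum_{g\in\G_x}f(g)g\in R[\G_x].\]
Convolution is given by
\begin{equation}\label{eq:convolution}
(f'f)_x=\sum_{y\in X}f'_yf_x.
\end{equation}
In particular, $(f'f)_x=f'_yf_x$ if $f_x\in R[\G_x^y]$.

\begin{lemma}\label{lem:fibres}
Let $f\in A_R(\G)$ and $x\in X$.
\begin{enumerate}[label=(\alph*)]
\item The function $y\mapsto\eps(f_y)$ belongs to $D_R(\G)$. In particular, if $\supp f\subseteq X$ then $f\in D_R(\G)$.
\item If $f_x=\sum_ic_iU_ix$ with $U_i\in\G^a$, then $f_y=\sum_ic_iU_iy$ for all $y$ near $x$. In particular, $f_x=0$ if and only if $f1_W=0$ for some compact-open neighbourhood $W\subseteq X$ of $x$.
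\end{enumerate}
\end{lemma}
\begin{proof}
For $f=1_U$ the function in (a) is $1_{\so(U)}$, and the general case follows by linearity.

For (b), subtract $\sum_ic_i1_{U_i}$ to reduce to the case $f_x=0$. Write $f=\sum_ja_j1_{V_j}$. The sets $\so(V_j)$ are clopen, so the terms with $x\notin\so(V_j)$ do not contribute near $x$. Group the other terms according to the arrow $V_jx$. In each group the coefficients add up to zero, and the bisections agree near $x$ by \eqref{eq:germ}.
\end{proof}

If $L$ is a subgroup of a group $\Gamma$, the map $E\colon R[\Gamma]\to R[L]$ which deletes the terms outside $L$ is an $R[L]$-bimodule map. Applying it to $w^{-1}w=1$, we see that
\begin{equation}\label{eq:inverse}
\text{if $w\in R[L]$ is invertible in $R[\Gamma]$, then $w^{-1}\in R[L]$.}
\end{equation}

\subsection*{Coefficient rings}

The ring $R$ is \emph{indecomposable} if it has no idempotents other than $0$ and $1$. Borrowing a word from the theory of group rings, we call $R$ \emph{adapted} if it is indecomposable and no prime number is invertible in $R$. Examples are $\Z$, rings of algebraic integers, and polynomial rings over these. Zero divisors and nilpotents are allowed. We write $\Z_p$ for the $p$-adic integers.

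\begin{lemma}\label{lem:adapted}
Let $R$ be adapted.
\begin{enumerate}[label=(\alph*)]
\item $k(1-pr)\neq0$ for every nonzero integer $k$, every prime $p$ and every $r\in R$. In particular $\Z\subseteq R$.
\item If $R_0$ is a finitely generated additive subgroup of $R$ containing $1$, there is an additive map $\rho\colon R_0\to\Z$ with $\rho(1)=1$.
\item For each prime $p$, some quotient $\Lambda_p$ of $R$ is a domain of characteristic zero in which $p$ is not invertible, and there is an additive map $\rho_p\colon\Lambda_p\to\Z_p$ with $\rho_p(1)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose that $k(1-pr)=0$. Replacing $k$ by a multiple, we may assume that $k=p^j(1-pm)$ with $j\geq1$ and $m\in\Z$. Then $p^j=p^j(pr')$ for some $r'\in R$. Thus $e=(pr')^j$ satisfies $p^je=p^j$, and so $e^2=e$. If $e=1$ then $p$ is invertible. If $e=0$ then $p^j=0$, and every other prime is invertible. Both are excluded.

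(b) The quotient of $R_0$ by its torsion subgroup is free of finite rank. By (a), the image of $1$ in it is not divisible by any prime, so it is part of a basis.

(c) For fixed $p$, the elements $k(1-pr)$ form a multiplicative set which avoids $0$. Let $\Lambda_p$ be the quotient by a prime ideal disjoint from this set. It has characteristic zero and $1/p\notin\Lambda_p$, whence $\Lambda_p\cap\Z[1/p]=\Z$. So the divisible group $\Z[1/p]/\Z$ embeds in $\Lambda_p[1/p]/\Lambda_p$, and is the image of an additive retraction $q$. Let $\rho_p(r)$ be the endomorphism $z\mapsto q(rz)$, regarded as an element of $\operatorname{End}(\Z[1/p]/\Z)=\Z_p$.
\end{proof}

\section{Linear isotropy and normalizers}

For a Hausdorff groupoid, Steinberg showed that the centralizer of the diagonal is the algebra of the interior of the isotropy \cite{Steinberg}. In general it can be larger, so we use the centralizer to decide which part of the isotropy is relevant. Our objective in this section is to show that this part controls all normalizers.

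Let $\G$ be an ample groupoid with unit space $X$, and let $C_R(\G)$ be the centralizer of $D_R(\G)$ in $A_R(\G)$. For compact-open $W\subseteq X$ we have $(1_Wf)(g)=1_W(\ra(g))f(g)$ and $(f1_W)(g)=f(g)1_W(\so(g))$. Hence
\[C_R(\G)=\{f\in A_R(\G):\supp f\subseteq\Iso(\G)\}.\]

\begin{definition}
The \emph{linear isotropy group} of $\G$ at $x\in X$, over $R$, is the subgroup $L_x$ of $\G_x^x$ generated by the sets $\G_x\cap\supp f$, where $f\in C_R(\G)$.
\end{definition}

\begin{proposition}\label{prop:linearisotropy}
\begin{enumerate}[label=(\alph*)]
\item $gL_{\so(g)}g^{-1}=L_{\ra(g)}$ for all $g\in\G$.
\item If $\G$ is Hausdorff, then $L_x=\G_x\cap\inte\Iso(\G)$.
\item All the groups $L_x$ are trivial if and only if $D_R(\G)$ is maximal commutative.
\item If $A_\C(\G)$ is simple, then $D_\Z(\G)$ is maximal commutative in $A_\Z(\G)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Item (a) holds because $1_UC_R(\G)1_{U^{-1}}\subseteq C_R(\G)$ for all $U\in\G^a$. For (b), note that $1_U\in C_R(\G)$ whenever $U\in\G^a$ is contained in $\Iso(\G)$, and that supports are open when $\G$ is Hausdorff. By Lemma \ref{lem:fibres}(a), both conditions in (c) say that $C_R(\G)=D_R(\G)$.

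For (d), let $A_\C(\G)$ act on the vector space with basis $X$ by $f\cdot x=\sum_{g\in\G_x}f(g)\ra(g)$. This representation is nonzero, hence faithful. An element $f\in C_\Z(\G)$ acts in the same way as the diagonal element $x\mapsto\eps(f_x)$, so the two are equal.
\end{proof}

Given a homeomorphism $\alpha\colon P\to P'$ between compact-open subsets of $X$, put $\G(\alpha)=\bigcup_{x\in P}\G_x^{\alpha(x)}$.

\begin{definition}
An element $n\in A_R(\G)$ is a \emph{normalizer over} $\alpha$ if there is $n'\in A_R(\G)$ such that
\[n'n=1_P,\qquad nn'=1_{P'},\qquad\supp n\subseteq\G(\alpha),\qquad\supp n'\subseteq\G(\alpha^{-1}).\]
\end{definition}

Such elements are normalizers in the sense of \cite{Steinberg}. If $x\in P$ and $y=\alpha(x)$, then $n'_yn_x=x$ and $n_xn'_y=y$ by \eqref{eq:convolution}. In particular $\eps(n_x)$ is invertible in $R$.

The next proof uses the fact that a symmetric idempotent integer matrix is diagonal. The same fact underlies the results on $*$-isomorphisms in \cite{JS,Carlsen,SteinbergNote}. Here $n'$ need not equal $n^*$, and $R$ has no order, so we first have to produce such a matrix.

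\begin{theorem}\label{thm:coset}
Let $R$ be adapted, let $\G$ be any ample groupoid, and let $n$ be a normalizer over $\alpha\colon P\to P'$. For each $x\in P$ there is $t\in\G_x^{\alpha(x)}$ such that $n_x\in R[tL_x]$.
\end{theorem}
\begin{proof}
Put $y=\alpha(x)$, $L=L_x$, $u=n_x$ and $u'=n'_y$. Let $E\colon R[\G_x^x]\to R[L]$ delete the terms outside $L$, and define
\[\Pi\colon R[\G_x^y]\to R[\G_x^y],\qquad\Pi(v)=uE(u'v).\]
This map takes values in $Z=uR[L]$ and fixes every element of $Z$.

We first show that the matrix of $\Pi$ in the basis $\G_x^y$ is symmetric. The element $n'(n')^*$ is supported in $\Iso(\G)$, so its fibre $b=u'(u')^*$ at $x$ lies in $R[L]$. We have $b^*=b$ and $bu^*=u'(uu')^*=u'$. Hence $\Pi(v)=ubE(u^*v)$. For $g,h\in\G_x^y$, the coefficient of $h$ in $\Pi(g)$ is therefore the coefficient of the unit $x$ in
\[E\bigl(h^{-1}ubE(u^*g)\bigr)=E(u^*h)^*\,b\,E(u^*g).\]
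The involution preserves the coefficient of $x$, and it exchanges $g$ and $h$ in this expression. This proves the symmetry.

Next we pass to integer coefficients. Write $n=\sum_ia_i1_{U_i}$ with $U_i\in\G^a$. Let $B\subseteq R$ be the additive group generated by the coefficients of $u'$, and let $R_0=\Z+\sum_ia_iB$. Choose $\rho\colon R_0\to\Z$ as in Lemma \ref{lem:adapted}(b), and apply it to vectors coefficient by coefficient. We claim that
\begin{equation}\label{eq:descent}
\rho(cu)\in Z\qquad\text{for all }c\in B.
\end{equation}
Indeed, $m=\sum_i\rho(ca_i)1_{U_i}$ belongs to $A_R(\G)$ and satisfies $m(g)=\rho(c\,n(g))$ for every $g\in\G$. So $\supp m\subseteq\supp n$, and $n'm\in C_R(\G)$. It follows that $\rho(cu)=m_x=u\,(n'm)_x\in Z$.

For $g\in\G_x^y$ we have $\Pi(g)=\sum_{l\in L}c_lul$, a finite sum with $c_l\in B$. Thus the entries of $\Pi$ lie in $R_0$, and applying $\rho$ to them gives a symmetric integer matrix $\Pi_0$ with finitely supported columns. By \eqref{eq:descent}, each column $\Pi_0(g)=\sum_l\rho(c_lu)l$ lies in $Z$.

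If $v\in Z$ has integer coefficients, then applying $\rho$ to $\Pi(v)=v$ gives $\Pi_0(v)=v$. Taking for $v$ the columns of $\Pi_0$, we get $\Pi_0^2=\Pi_0$. Taking $v=\rho(\eps(u')u)$, for which $\eps(v)=\rho(1)=1$, we get $\Pi_0\neq0$.

Since $\Pi_0$ is symmetric and idempotent, its entries satisfy $\Pi_0(t,t)=\sum_g\Pi_0(g,t)^2$. They are integers, so each column $\Pi_0(t)$ is either $0$ or $t$. Consequently $Z$ contains an arrow $t$. Then $u't\in R[L]$, and its inverse $t^{-1}u$ lies in $R[L]$ by \eqref{eq:inverse}.
\end{proof}

\section{Units of commutative group rings}

For an abelian group $N$, let $V_R(N)$ be the group of units $u\in R[N]$ with $\eps(u)=1$. When $R=\Z$, the formula $\sum c_gg\mapsto\prod g^{c_g}$ retracts $V_\Z(N)$ onto $N$. In this section we construct a natural retraction over any adapted ring. The ingredients are classical. They come from the work of Higman \cite{Higman}, Whitcomb \cite{Whitcomb} and May \cite{May} on the isomorphism problem, and the first lemma is a case of a theorem of Saksonov \cite{Saksonov}. We give proofs because we need naturality and allow zero divisors.

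We use the standard fact that a torsion-free abelian group $N$ is orderable, so that $V_\Lambda(N)=N$ for every domain $\Lambda$.

\begin{lemma}\label{lem:torsionunits}
Let $\Lambda$ be a domain of characteristic zero in which the prime $p$ is not invertible, and let $N$ be an abelian group whose torsion subgroup is a $p$-group. Then every $u\in V_\Lambda(N)$ of finite order belongs to $N$.
\end{lemma}
\begin{proof}
We may assume that $N=F\times\Z^k$, with $F$ a finite $p$-group. Let $K$ be an algebraically closed field containing $\Lambda$. The characters $\chi$ of $F$ give a decomposition $K[N]\cong\prod_\chi K[\Z^k]$. Each component of $u$ is a unit of finite order, hence a scalar. So $u\in\Lambda[F]$.

After multiplying $u$ by an element of $F$, we may assume that its coefficient at the identity,
\[u(1)=\frac{1}{|F|}\sum_\chi\chi(u),\]
is nonzero. If $u$ has order $m$, each $\chi(u)$ is an $m$-th root of unity. The Galois conjugates of $u(1)$ are therefore the elements $u^j(1)\in\Lambda$ with $j$ prime to $m$. So the norm of $u(1)$ is a nonzero element of $\Lambda\cap\Z[1/p]=\Z$. Every complex conjugate of $u(1)$ is an average of roots of unity, so has modulus at most $1$, and hence exactly $1$. Thus all the $\chi(u)$ are equal. Their common value is $\eps(u)=1$, and $u=1$.
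\end{proof}

For the rest of this section $R$ is adapted. Fix $\Lambda_p$ and $\rho_p$ as in Lemma \ref{lem:adapted}(c), and combine them into an additive map
\[\widehat\rho\colon R\to\widehat\Z=\prod_p\Z_p.\]
It sends $1$ to $1$ and vanishes on nilpotent elements.

Unadorned tensor products are over $\Z$. The map $N\to\widehat\Z\otimes N$, $g\mapsto1\otimes g$, is injective, and it is bijective if $N$ is a torsion group. The map $N\to\Z_p\otimes N$ is injective on elements of $p$-power order. These facts are clear for cyclic groups, and they pass to finite sums and direct limits.

Let $I=\ker\eps\subseteq R[N]$. There is a standard isomorphism of $R$-modules $I/I^2\cong R\otimes N$, sending $g-1$ to $1\otimes g$. Under it, the homomorphism $\lambda\colon V_R(N)\to I/I^2$, $\lambda(u)=u-1+I^2$, becomes
\[\lambda\Bigl(\sum c_gg\Bigr)=\sum c_g\otimes g.\]

\begin{proposition}\label{prop:retraction}
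For each $u\in V_R(N)$ there is a unique $\kappa_N(u)\in N$ such that
\[1\otimes\kappa_N(u)=(\widehat\rho\otimes\operatorname{id})(\lambda(u))\quad\text{in }\widehat\Z\otimes N.\]
The map $\kappa_N\colon V_R(N)\to N$ is a homomorphism which fixes $N$. It is natural, that is, $\kappa_{N'}(\beta(u))=\beta(\kappa_N(u))$ for every homomorphism $\beta\colon N\to N'$ of abelian groups.
\end{proposition}
\begin{proof}
Let $T$ be the torsion subgroup of $N$, and let $\overline u$ be the image of $u$ in $R[N/T]$. Modulo any prime ideal of $R$, $\overline u$ is a group element. So $c(1-c)$ is nilpotent for each coefficient $c$ of $\overline u$. Idempotents lift modulo the nilradical and $R$ is indecomposable, so $c$ or $1-c$ is nilpotent. Hence there is $g\in N$ such that
\begin{equation}\label{eq:modtorsion}
\overline u\equiv gT\quad\text{modulo nilpotent coefficients.}
\end{equation}
(This is Neher's argument, as presented in \cite[Section 2]{Steinberg}.)

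It follows that $(\widehat\rho\otimes\operatorname{id})(\lambda(u))-1\otimes g$ vanishes in $\widehat\Z\otimes(N/T)$. So it comes from $\widehat\Z\otimes T=1\otimes T$. This proves that $\kappa_N(u)$ exists and lies in $gT$. The other assertions follow from the defining formula and the injectivity of $N\to\widehat\Z\otimes N$.
\end{proof}

\begin{proposition}\label{prop:groupbasis}
If a subgroup $M$ of $V_R(N)$ is an $R$-basis of $R[N]$, then $\kappa_N$ maps $M$ bijectively onto $N$.
\end{proposition}
\begin{proof}
Let $K$ be the field of fractions of $\Lambda_2$. We claim that $\lambda(u)$ and $\lambda(\kappa_N(u))$ have the same image
\begin{enumerate}[label=(\roman*)]
\item in $K\otimes_RI/I^2=K\otimes N$, for every $u\in V_R(N)$;
\item in $\Lambda_p\otimes_RI/I^2=\Lambda_p\otimes N$, for every $u\in V_R(N)$ of $p$-power order.
\end{enumerate}
Item (i) follows from \eqref{eq:modtorsion}, since $K\otimes N=K\otimes(N/T)$ and $\kappa_N(u)\in gT$.

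For (ii), let $T'$ consist of the elements of $N$ of finite order prime to $p$. By Lemma \ref{lem:torsionunits}, the image of $u$ in $\Lambda_p[N/T']$ is a group element $hT'$ of finite order, and we may choose $h$ of $p$-power order. The image of $\lambda(u)-\lambda(h)$ in $\Lambda_p\otimes N$ comes from $\Lambda_p\otimes T'$ and is killed by a power of $p$, so it is zero. Applying $\rho_p$, we see that $\kappa_N(u)$ and $h$ have the same image in $\Z_p\otimes N$. Both have $p$-power order, so they are equal. This proves (ii).

Now $R[N]$ is also the group ring of $M$, with the same augmentation. So $V_R(M)=V_R(N)$, the ideal $I$ and the map $\lambda$ are the same for both groups, and (i) and (ii) hold for $\kappa_M$ as well.

Let $m\in M$ and $m'=\kappa_M(\kappa_N(m))$. By (i), used twice, $m$ and $m'$ have the same image in $K\otimes M$, so $m^{-1}m'$ has finite order. If $m$ has $p$-power order, then by (ii) they have the same image in $\Lambda_p\otimes M$, hence in $\Z_p\otimes M$, and so $m'=m$. Thus $\kappa_M\kappa_N|_M$ is the identity on the torsion subgroup of $M$ and induces the identity on the quotient by it. It is therefore an automorphism of $M$. By symmetry $\kappa_N\kappa_M|_N$ is an automorphism of $N$, and the result follows.
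\end{proof}

\section{Recovering an ample groupoid from its Steinberg algebra}

In \cite{ABHS,CR,Steinberg} the groupoid is recovered by passing from a normalizer to its support. We now replace the support by a bisection obtained from the retractions $\kappa_N$. Throughout this section, $R$ is indecomposable and $\G$ is an ample groupoid with unit space $X$ for which one of the following holds:
\begin{enumerate}[label=(\Alph*)]
\item\label{hypA} no prime number is invertible in $R$, and the linear isotropy groups of $\G$ over $R$ are abelian;
\item\label{hypB} every fibre of every normalizer in $A_R(\G)$ is supported on at most one arrow.
\end{enumerate}
The new case is \ref{hypA}. Condition \ref{hypB} is the local bisection hypothesis, for possibly non-Hausdorff groupoids, and we include it because the same proof applies. It holds if $\G$ is Hausdorff and effective, since $(\supp n)^{-1}\supp n$ is then an open subset of $\Iso(\G)$ for every normalizer $n$.

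Put $N_x=L_x$ in case \ref{hypA}. In case \ref{hypB}, put $N_x=\{x\}$; Propositions \ref{prop:retraction} and \ref{prop:groupbasis} are then needed only for trivial groups, where $\kappa$ is the trivial map. Consider
\[\Sigma=\{tw:t\in\G,\ w\in V_R(N_{\so(t)})\}\subseteq R[\G].\]
The family $(N_x)$ is invariant under conjugation, and
\[(t_1w_1)(t_2w_2)=t_1t_2\,(t_2^{-1}w_1t_2)w_2\]
when $t_1t_2$ is defined. So $\Sigma$ is an abstract groupoid with unit space $X$. Define
\[\kappa\colon\Sigma\to\G,\qquad\kappa(tw)=t\,\kappa_{N_{\so(t)}}(w).\]
This is well-defined because $\kappa_{N_x}$ is a homomorphism fixing $N_x$. It is a groupoid homomorphism by naturality, applied to conjugation by $t_2$.

If $n$ is a normalizer over $\alpha\colon P\to P'$ and $x\in P$, put $\widetilde n_x=\eps(n_x)^{-1}n_x$. Then $\widetilde n_x\in\Sigma$, by Theorem \ref{thm:coset} and \eqref{eq:inverse} in case \ref{hypA}, and by hypothesis in case \ref{hypB}.

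Distinct arrows in the support of $n_x$ may merge, and even cancel, in nearby fibres. The next lemma shows that $\kappa$ is not affected by this.

\begin{lemma}\label{lem:continuity}
The map $P\to\G$, $x\mapsto\kappa(\widetilde n_x)$, is continuous.
\end{lemma}
\begin{proof}
Fix $x\in P$, and write $\widetilde n_x=tw$, where $w=\sum_{i=1}^kc_ig_i$ and $g_i\in N_x$. Let $N$ be the group generated by the $g_i$. Then $w\in V_R(N)$ by \eqref{eq:inverse}. Put $h=\kappa_N(w)$, and choose $U_i,U\in\G^a$ with $tg_i\in U_i$ and $th\in U$. By Lemma \ref{lem:fibres},
\[\widetilde n_y=\sum_{i=1}^kc_iU_iy\]
for all $y$ in a neighbourhood of $x$. It suffices to prove that $\kappa(\widetilde n_y)=Uy$ for $y$ close enough to $x$.

Each such $y$ defines an equivalence relation on $\{1,\ldots,k\}$, with $i\sim j$ if $U_iy=U_jy$. Only finitely many relations occur, so we may fix one of them and consider only the points $y$ which define it. Call $i$ \emph{essential} if $\sum_{j\sim i}c_j\neq0$. The support of $\widetilde n_y$ consists of the arrows $U_iy$ with $i$ essential. It is nonempty, so we may assume that $1$ is essential.

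Let $J$ be the set of pairs $(i,j)$ such that $i\sim j$ or both indices are essential. Since the support of $\widetilde n_y$ lies in one coset of $N_y$,
\[(U_iy)^{-1}(U_jy)\in N_y\qquad\text{for all }(i,j)\in J.\]
Consider the subgroups
\[K=\langle g_i^{-1}g_j:i\sim j\rangle\ \subseteq\ Q=\langle g_i^{-1}g_j:(i,j)\in J\rangle\ \subseteq\ N.\]
The abelian group $Q$ has a finite presentation with generators indexed by $J$. If we substitute $U_i^{-1}U_j$ for $g_i^{-1}g_j$ in a relator, we get an open bisection which contains the unit $x$, and hence all units near $x$. So for $y$ close enough to $x$ there is a homomorphism
\[\beta_y\colon Q/K\to N_y,\qquad\beta_y(g_i^{-1}g_jK)=(U_iy)^{-1}(U_jy)\quad\text{for }(i,j)\in J.\]

Let $\overline w$ be the image of $g_1^{-1}w$ in $R[N/K]$. The inessential terms cancel in it, so
\[\overline w=\sum_{i\text{ essential}}c_i\,g_1^{-1}g_iK\in V_R(Q/K)\qquad\text{and}\qquad\widetilde n_y=(U_1y)\,\beta_y(\overline w).\]
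Naturality for $N\to N/K$ and for the inclusion $Q/K\to N/K$ gives $\kappa_{Q/K}(\overline w)=g_1^{-1}hK$. In particular $g_1^{-1}h\in Q$. Naturality for $\beta_y$ now gives
\[\kappa(\widetilde n_y)=(U_1y)\,\beta_y(g_1^{-1}hK).\]
Write $g_1^{-1}h$ as a word in the generators of $Q$, and let $W$ be the same word in the bisections $U_i^{-1}U_j$. The last equation says that $\kappa(\widetilde n_y)=(U_1W)y$. Since $(U_1W)x=th=Ux$, we conclude by \eqref{eq:germ}.
\end{proof}

\begin{theorem}\label{thm:reconstruction}
Let $R$ be indecomposable, let $\G$ be an ample groupoid satisfying \ref{hypA} or \ref{hypB}, and let $\HH$ be any ample groupoid. If there is a diagonal-preserving ring isomorphism $\Phi\colon A_R(\HH)\to A_R(\G)$, then $\HH$ and $\G$ are isomorphic as topological groupoids.
\end{theorem}
\begin{proof}
Since $R$ is indecomposable, the idempotents of each diagonal are the characteristic functions of compact-open sets of units. By Stone duality we may identify $\HH^{(0)}$ with $X$ in such a way that $\Phi(1_W)=1_W$ for all compact-open $W\subseteq X$.

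Let $V\in\HH^a$ and $n^V=\Phi(1_V)$. For all compact-open $W\subseteq X$,
\[n^V1_W=1_{\tau_V(W\cap\so(V))}\,n^V,\]
because the same identity holds for $1_V$. Evaluating at $g\in\supp n^V$, with $W$ ranging over the neighbourhoods of $\so(g)$, we find that $\supp n^V\subseteq\G(\tau_V)$. So $n^V$ is a normalizer over $\tau_V$, with $(n^V)'=n^{V^{-1}}$.

The map $f\mapsto f_x$ is onto $R[\HH_x]$, and likewise for $\G$. By Lemma \ref{lem:fibres}(b), $\Phi$ matches the kernels of these two maps. It therefore induces an additive bijection
\[\Phi_x\colon R[\HH_x]\to R[\G_x],\qquad f_x\mapsto\Phi(f)_x.\]
As $\Phi$ is diagonal-preserving, $\Phi_x(cx)=\sigma_x(c)x$ for an additive bijection $\sigma_x$ of $R$. For diagonal $d$ we have $(fd)_x=d(x)f_x$, so $\Phi_x(cv)=\sigma_x(c)\Phi_x(v)$ for all $c$ and $v$. Hence $(\Phi_x(h))_{h\in\HH_x}$ is an $R$-basis of $R[\G_x]$.

For $h\in\HH_x$, choose $V\in\HH^a$ containing $h$. Then $\Phi_x(h)=n^V_x$, and we put
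\[u_h=\eps(\Phi_x(h))^{-1}\Phi_x(h)\in\Sigma.\]
The family $(u_h)_{h\in\HH_x}$ is still a basis of $R[\G_x]$. The element $u_h$ has the same source and range as $h$. Moreover, $u_{h'h}=u_{h'}u_h$ for composable arrows, by \eqref{eq:convolution} and $n^{V'V}=n^{V'}n^V$. Therefore
\[\psi\colon\HH\to\G,\qquad\psi(h)=\kappa(u_h),\]
is a groupoid homomorphism which is the identity on $X$. It is continuous on each $V\in\HH^a$ by Lemma \ref{lem:continuity}. Since it commutes with the source maps, which are local homeomorphisms, it is also open.

It remains to prove that $\psi$ is bijective. Fix $x$. The module $R[\G_x]$ is the direct sum of the submodules $R[tN_x]$, taken over the cosets $tN_x\subseteq\G_x$, and each $u_h$ lies in one summand. So the $u_h$ lying in a given summand form a basis of it. In particular,
\[M=\{u_h:h\in\HH_x,\ u_h\in R[N_x]\}\]
is a basis of $R[N_x]$, and it is a subgroup of $V_R(N_x)$. By Proposition \ref{prop:groupbasis}, $\kappa$ maps $M$ bijectively onto $N_x$.

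If $\psi(h)=x$, then $u_h\in M$, so $u_h=x=u_x$ and $h=x$. As $\psi$ is the identity on units, it follows that $\psi$ is injective. Its image contains $N_x$ and meets every coset $tN_x$, so $\psi$ is also surjective.
\end{proof}

The following example shows that ``abelian'' cannot be weakened to ``finite metabelian'' in \ref{hypA}, even for minimal Hausdorff groupoids. It is a dynamical form of a construction of Mazur \cite{Mazur}.

\begin{example}
By \cite[Theorem A]{Hertweck}, there are a finite metabelian group $F$, a non-inner automorphism $\sigma$ of $F$, and a unit $t\in\Z[F]$ such that $\sigma(g)=tgt^{-1}$ for all $g\in F$. Choose a prime $q$ not dividing $|\operatorname{Aut}F|$. Let $F$ act trivially on $X=\Z_q$, let the generator $z$ of $\Z$ act by adding $1$, and put
\[\HH=(F\rtimes_\sigma\Z)\ltimes X,\qquad\G=(F\times\Z)\ltimes X.\]
Viewing the Steinberg algebras as crossed products, we get a diagonal-preserving isomorphism $A_\Z(\HH)\to A_\Z(\G)$ by fixing $A_\Z(X)$ and $F$ and sending $z$ to $tz$.

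An isomorphism $\HH\to\G$ would restrict on the isotropy groups to a locally constant family $\beta_x\in\operatorname{Aut}F$, with $\beta_{x+1}\sigma=\beta_x$ in $\operatorname{Out}F$. The class of $\beta_x$ would be invariant under translation by $|\operatorname{Aut}F|$, which is minimal, and so it would be constant. Then $\sigma$ would be inner. Hence $\HH\not\cong\G$.
\end{example}

\section{Continuous orbit equivalence}

We now return to partial actions. In this section $\theta$ and $\gamma$ are topological partial actions of inverse semigroups $S$ and $T$ on locally compact Hausdorff zero-dimensional spaces $X$ and $Y$.

Following \cite[Definition 8.1]{CB}, a \emph{continuous orbit equivalence} consists of a homeomorphism $\varphi\colon X\to Y$ and elements $a(s,x)\in T$ and $b(t,y)\in S$, locally constant in $x\in X_{s^*}$ and $y\in Y_{t^*}$, such that
\[\varphi(\theta_s(x))=\gamma_{a(s,x)}(\varphi(x))\qquad\text{and}\qquad\varphi^{-1}(\gamma_t(y))=\theta_{b(t,y)}(\varphi^{-1}(y)).\]
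The partial action $\theta$ is \emph{almost ample} if every open cover of each $X_s$ is refined by a partition into open sets. This is automatic when $X$ is second-countable.

The next proposition rests on Renault's description of effective groupoids as groupoids of germs of pseudogroups \cite[Section 3]{Renault}.

\begin{proposition}\label{prop:coe}
If $\theta$ and $\gamma$ are effective and continuously orbit equivalent, then $S\ltimes X\cong T\ltimes Y$.
\end{proposition}
\begin{proof}
Let $U$ and $V$ be compact-open bisections of an effective groupoid, and suppose that $\tau_U=\tau_V$ on an open set $W$ containing $x$. Then $V^{-1}UW$ is an open subset of the isotropy, so $Ux=Vx$. We may thus identify $[s,x]$ with the germ of the homeomorphism $\theta_s$ at $x$, the product being composition, and likewise for $\gamma$.

Since $a$ is locally constant, conjugation by $\varphi$ sends $[s,x]$ to $[a(s,x),\varphi(x)]$, and this is a continuous homomorphism. Conjugation by $\varphi^{-1}$ is its inverse, and it is continuous because $b$ is locally constant.
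\end{proof}

\begin{remark}
Without the Hausdorff property, effectiveness cannot be replaced here by topological principality, contrary to Theorem 8.4 in the arXiv version of \cite{CB}. The semigroup $\mathbb N\cup\{\infty,z\}$ of \cite[Section 3]{CB} acts on $\mathbb N\cup\{\infty\}$ by identity maps, and its only nontrivial isotropy group is $\Z/2\Z$, at $\infty$. This action is topologically principal. It is continuously orbit equivalent to the action of the trivial group, with $a\equiv1$ and $b\equiv\infty$, but the two groupoids are not isomorphic.
\end{remark}

We can now state the extension of \cite[Theorem 8.15]{CB}. Hausdorff topologically principal groupoids are effective and satisfy \ref{hypB}, so that theorem is a special case.

\begin{theorem}\label{thm:main}
Let $R$ be indecomposable, and suppose that $S\ltimes X$ satisfies \ref{hypA} or \ref{hypB}. Then, for every $\gamma$, the following are equivalent:
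\begin{enumerate}[label=(\arabic*)]
\item $S\ltimes X\cong T\ltimes Y$ as topological groupoids;
\item $(S\ltimes X)^a\cong(T\ltimes Y)^a$ as inverse semigroups;
\item $A_R(S\ltimes X)\cong A_R(T\ltimes Y)$ by a diagonal-preserving isomorphism of rings, or of $R$-algebras;
\item $A_R(X)\rtimes S\cong A_R(Y)\rtimes T$ by a diagonal-preserving isomorphism of rings, or of $R$-algebras.
\end{enumerate}
If both partial actions are effective and almost ample, these are also equivalent to:
\begin{enumerate}[label=(\arabic*),start=5]
\item $[[S\ltimes X]]\cong[[T\ltimes Y]]$ as inverse semigroups;
\item there is a continuous orbit equivalence from $\theta$ to $\gamma$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\iff$(2) holds because every ample groupoid is the groupoid of germs of its ample semigroup acting on the Stone space of the idempotents; see \cite{ExelRec}.

(1) clearly gives an isomorphism of $R$-algebras as in (3), and a ring isomorphism as in (3) gives (1) by Theorem \ref{thm:reconstruction}.

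(3)$\iff$(4) holds because there is always a diagonal-preserving $R$-algebra isomorphism $A_R(S\ltimes X)\cong A_R(X)\rtimes S$ \cite[Theorem 5.10 and Remark 5.13]{CB}.

(2)$\iff$(5) holds because $U\mapsto\tau_U$ is injective for effective groupoids \cite[Proposition 8.14]{CB}.

(1)$\implies$(6) holds for all almost ample partial actions \cite[Theorem 8.9]{CB}, and (6)$\implies$(1) is Proposition \ref{prop:coe}.
\end{proof}

\begin{corollary}
For $R=\Z$, conditions (1)--(4) are equivalent, for every $\gamma$, in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item all isotropy groups of $S\ltimes X$ are abelian;
\item $S\ltimes X$ is Hausdorff and the points with abelian isotropy are dense;
\item $A_\Z(X)$ is maximal commutative in $A_\Z(X)\rtimes S$;
\item $A_\C(X)\rtimes S$ is simple.
\end{enumerate}
\end{corollary}
\begin{proof}
We check \ref{hypA}. Case (i) is immediate, and cases (iii) and (iv) follow from Proposition \ref{prop:linearisotropy}(c) and (d). In case (ii), let $U$ and $V$ be compact-open bisections contained in the isotropy. The continuous maps $y\mapsto UVy$ and $y\mapsto VUy$ agree on a dense subset of $\so(U)\cap\so(V)$, hence on all of it. Now apply Proposition \ref{prop:linearisotropy}(b).
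\end{proof}

\begin{example}
Case (i) covers every partial action of a commutative inverse semigroup, and in particular of an abelian group. If a group element $g$ of order $5$ acts as the identity of a compact space $X$, then $g+g^{-1}-1$ is a normalizer, with inverse $g^2+g^{-2}-1$. So the local bisection hypothesis fails for such an action.

Case (iv) covers the groupoid of the self-similar action of the Grigorchuk group, which is not Hausdorff and has a simple complex Steinberg algebra \cite{CEPSS}.
\end{example}

\section{Groupoids of germs with isomorphic Steinberg algebras}

We finish by constructing non-isomorphic effective groupoids which their algebras and diagonals do not distinguish. The construction imitates the way in which the generators of the Grigorchuk group act near their singular point.

\subsection*{Groupoids from permutation representations}

Let $\Gamma$ be a nontrivial finitely generated group. A \emph{system} is a sequence $\pi=(\pi_k)_{k\geq1}$ of actions of $\Gamma$ on nonempty finite sets $\Omega_k$, such that each term is repeated infinitely often and only the identity acts trivially on every $\Omega_k$. We also write $\pi_k$ for the representation of $R[\Gamma]$ on $R[\Omega_k]$.

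Consider the Cantor space $X=\prod_{k\geq1}(\{0\}\sqcup\Omega_k)$, and let $O\subseteq X$ be the set of eventually zero sequences. The group $\Gamma$ acts on finite or infinite strings $x_{k+1}x_{k+2}\cdots$ by moving the first nonzero letter, if there is one, and fixing the other letters. For $g\in\Gamma$ and initial words $\mu,\nu$ of equal length, define a homeomorphism between cylinder sets by
\[s(\mu,g,\nu)\colon\nu x\mapsto\mu(g\cdot x).\]
Its restriction to the cylinder of $\nu\eta$ is $s(\mu\eta,g,\nu\eta)$ if $\eta$ consists of zeros, and $s(\mu(g\cdot\eta),1,\nu\eta)$ otherwise. It follows that these maps and the empty map form a countable inverse semigroup $S_\pi$. Put $\G_\pi=S_\pi\ltimes X$.

As $S_\pi$ contains the identity of every cylinder, the arrows of $\G_\pi$ are germs of homeomorphisms, and $\G_\pi$ is effective. Let $U(\mu,g,\nu)$ be the bisection of all germs of $s(\mu,g,\nu)$. Every compact-open bisection is a finite disjoint union of such sets.

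Label the germ of $s(\mu,g,\nu)$ at $\nu00\cdots$ by $g$, and label its other germs by $1$. The labels are well-defined by the restriction rule, because each $g\neq1$ acts nontrivially on infinitely many $\Omega_k$. Recording the range, label and source of each germ, we identify the abstract groupoid $\G_\pi$ with
\begin{equation}\label{eq:abstract}
\{(x',g,x)\in X\times\Gamma\times X:x'_k=x_k\text{ for large }k,\text{ and }g=1\text{ unless }x\in O\},
\end{equation}
where $(x'',g',x')(x',g,x)=(x'',g'g,x)$. In particular, $\G_\pi$ is second-countable, minimal and topologically principal. Its isotropy groups are $\Gamma$ on $O$ and trivial elsewhere.

\begin{lemma}\label{lem:transfer}
Let $\pi$ and $\pi'$ be systems on the same sets $\Omega_k$. Suppose that an $R$-algebra automorphism $\phi$ of $R[\Gamma]$ satisfies $\pi_k\circ\phi=\pi'_k$ for all $k$. Then there is a diagonal-preserving $R$-algebra isomorphism $A_R(\G_{\pi'})\to A_R(\G_\pi)$.
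\end{lemma}
\begin{proof}
Both groupoids have the same underlying abstract groupoid $\G$, given by \eqref{eq:abstract}. Applying $\phi$ to the middle coordinate defines an automorphism of $R[\G]$, also denoted $\phi$, which fixes the arrows labelled $1$. For $f\in A_R(\G_{\pi'})$, define a function $\Phi(f)$ on $\G$ by $\Phi(f)_x=\phi(f_x)$. Then $\Phi$ is linear, it fixes the diagonal, and it is multiplicative by \eqref{eq:convolution}.

Write $\phi(g)=\sum_hc_hh$, and let $U'(\mu,g,\nu)$ denote the basic bisections of $\G_{\pi'}$. We claim that
\[\Phi(1_{U'(\mu,g,\nu)})=\sum_hc_h1_{U(\mu,h,\nu)}.\]
The fibres at $\nu00\cdots$ agree by definition. Any other point of the cylinder of $\nu$ has the form $\nu0\cdots0\omega x$, with $\omega\in\Omega_k$. There all the arrows involved are labelled $1$, and equality of the fibres amounts to $\pi'_k(g)\omega=\sum_hc_h\pi_k(h)\omega$, which is the hypothesis.

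So $\Phi$ maps $A_R(\G_{\pi'})$ into $A_R(\G_\pi)$. The same construction applied to $\phi^{-1}$ gives its inverse.
\end{proof}

For $d\geq2$, let $K_d(\pi)$ be the intersection of those stabilizers of points of the sets $\Omega_k$ which have index $d$ in $\Gamma$.

\begin{lemma}\label{lem:invariant}
If $\G_\pi\cong\G_{\pi'}$, then $[\Gamma:K_d(\pi)]=[\Gamma:K_d(\pi')]$.
\end{lemma}
\begin{proof}
In an ample groupoid $\G$, call a subgroup $K\subseteq\G_x^x$ a \emph{local stabilizer} if the following holds: given a finite set $F\subseteq\G_x^x$ and bisections $U_g\in\G^a$ with $g\in U_g$, there are points $y$ arbitrarily close to $x$ such that
\[\{g\in F:\tau_{U_g}(y)=y\}=F\cap K.\]
By \eqref{eq:germ}, the choice of the $U_g$ does not matter. Isomorphisms of topological groupoids preserve local stabilizers.

In $\G_\pi$, take $x=\nu00\cdots$ and $U_g=U(\nu,g,\nu)$. For $y\neq x$ in the cylinder of $\nu$, the group $\{g\in\Gamma:\tau_{U_g}(y)=y\}$ is the stabilizer of a point of some $\Omega_k$. Each such stabilizer occurs for $y$ arbitrarily close to $x$, so it is a local stabilizer. Conversely, let $K$ be a local stabilizer of index $d$, and let $F$ contain a finite generating set of $K$ and a transversal for $K$. The only subgroup meeting $F$ in $F\cap K$ is $K$, so $K$ is one of these stabilizers.

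Thus $K_d(\pi)$ is the intersection of the local stabilizers of index $d$ at any point with nontrivial isotropy, and the lemma follows.
\end{proof}

\subsection*{Inverting a prime}

\begin{theorem}\label{thm:primeexample}
For each prime $p$ there are non-isomorphic groupoids $\G$ and $\HH$, both ample, second-countable, minimal, effective and topologically principal, with finite abelian isotropy groups, such that the following hold whenever $p$ is invertible in $R$:
\begin{enumerate}[label=(\roman*)]
\item there is a diagonal-preserving $R$-algebra isomorphism $A_R(\HH)\to A_R(\G)$;
\item both diagonals are maximal commutative.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\Gamma$ be elementary abelian of order $p^6$, and identify its character group $\widehat\Gamma$ with $V\times V\times V$, where $V=\mathbb F_p^2$. Let $\sigma$ be the involution of the set $\widehat\Gamma$ which exchanges $(0,0,v)$ with $(v,v,0)$ for each $v\in V$ and fixes all other elements. It commutes with scalar multiplication.

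Let $\mathcal B$ consist of the three coordinate copies of $V$ and all subgroups of $\widehat\Gamma$ of order $p$. On each $B\in\mathcal B$, the map $\sigma$ is an injective homomorphism. Let $g\in\Gamma$ act on $\Omega_B=\widehat B$ in two ways: $\pi_B(g)$ is translation by the character $\chi\mapsto\chi(g)$, and $\pi'_B(g)$ is translation by $\chi\mapsto\sigma(\chi)(g)$. Repeating these actions infinitely often gives systems $\pi$ and $\pi'$. Put $\G=\G_\pi$ and $\HH=\G_{\pi'}$.

The point stabilizers of $\pi_B$ and $\pi'_B$ are the annihilators of $B$ and $\sigma(B)$. The three copies of $V$ generate $\widehat\Gamma$, while their images under $\sigma$ generate $V\times V\times0$. So $K_{p^2}(\pi)$ has index $p^6$ and $K_{p^2}(\pi')$ has index $p^4$. By Lemma \ref{lem:invariant}, $\G\not\cong\HH$.

(i) Let $\phi$ be the involutive automorphism of $\C[\Gamma]$ defined by $\chi\circ\phi=\sigma(\chi)$ for all $\chi\in\widehat\Gamma$. Then $\pi_B\circ\phi=\pi'_B$, as one sees by diagonalizing the translations of $\widehat B$. Explicitly,
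\[\phi(g)=p^{-6}\sum_{h\in\Gamma}\Bigl(\sum_{\chi\in\widehat\Gamma}\sigma(\chi)(g)\,\chi(h)^{-1}\Bigr)h.\]
The inner sums are algebraic integers. They are Galois invariant because $\sigma$ commutes with scalars, so they lie in $\Z$. Hence $\phi$ is defined over $\Z[1/p]$, and therefore over $R$. Now apply Lemma \ref{lem:transfer}.

(ii) By (i), it is enough to treat $\G$. Let $f\in C_R(\G)$ and $x\in O$, and regard $a=f_x$ as an element of $R[\Gamma]$. The fibres of $f$ near $x$ are given by Lemma \ref{lem:fibres}(b), and they are supported on the isotropy. So $\pi_B(a)\omega=\eps(a)\omega$ for all $B\in\mathcal B$ and $\omega\in\Omega_B$.

Put $a_0=a-\eps(a)$, and write $K^+$ for the sum of the elements of a subgroup $K$. For each $K$ of index $p$, the element $a_0$ annihilates $R[\Gamma/K]$. Thus $a_0K^+=0$, and so $a_0\Gamma^+=0$. Counting hyperplanes gives
\[\sum_{[\Gamma:K]=p}K^+=p^5+\frac{p^5-1}{p-1}\,\Gamma^+,\]
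so $p^5a_0=0$ and $a_0=0$. Hence all linear isotropy groups are trivial, and Proposition \ref{prop:linearisotropy}(c) applies.
\end{proof}

Say that an ample groupoid $\G$ is \emph{rigid over $R$} if it is isomorphic to every ample groupoid $\HH$ which admits a diagonal-preserving ring isomorphism $A_R(\HH)\to A_R(\G)$. Theorems \ref{thm:reconstruction} and \ref{thm:primeexample} give the following.

\begin{corollary}\label{cor:dichotomy}
For an indecomposable ring $R$, the following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item no prime number is invertible in $R$;
\item every ample groupoid with abelian linear isotropy groups over $R$ is rigid over $R$;
\item every ample groupoid $\G$ for which $D_R(\G)$ is maximal commutative is rigid over $R$.
\end{enumerate}
\end{corollary}

\subsection*{An example over the integers}

Let $\varpi_1$ be the natural action of the symmetric group $\mathfrak S_6$ on six points, and let $\varpi_2$ be its composition with an outer automorphism. Let $\Omega$ be the disjoint union of these two $\mathfrak S_6$-sets, and put $c=(123)$. The unit in the next lemma is a product of two bicyclic units; products of such units which are group elements were studied in \cite{OdR}.

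\begin{lemma}\label{lem:unit}
There is a unit $u\in\Z[\mathfrak S_6]$ with $\varpi_1(u)=\varpi_1(c)$ and $\varpi_2(u)=1$.
\end{lemma}
\begin{proof}
We first show that the ideal $J=\ker\varpi_1+\ker\varpi_2$ of $\Z[\mathfrak S_6]$ contains $c-1$. Put $r_{ij}=e_i-e_j\in\Z^6$, so that $\varpi_1(1-(ij))=r_{ij}r_{ij}^{\mathsf T}$.

An outer automorphism sends the commuting elements $s=(12)(34)(56)$ and $t=(12)(35)(46)$ to distinct commuting transpositions, which are disjoint. So $a=(1-s)(1-t)$ lies in $\ker\varpi_2$. On the other hand,
\[\varpi_1(a)=2r_{12}r_{12}^{\mathsf T}+vv^{\mathsf T},\qquad\text{where }v=e_3-e_4-e_5+e_6.\]
Hence $r_{13}^{\mathsf T}\varpi_1(a)r_{14}=2-1=1$, and
\[\varpi_1\bigl((1-(13))\,a\,(1-(14))\,(34)\bigr)=r_{13}r_{13}^{\mathsf T}=\varpi_1(1-(13)).\]
Thus $1-(13)\in J$. The elements $g$ with $1-g\in J$ form a normal subgroup, which must be all of $\mathfrak S_6$. We may therefore choose $b\in\ker\varpi_2$ with $\varpi_1(b)=\varpi_1(c-1)$.

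Consider the transpositions $g=(12)$ and $h=gc=c^2g$, and put
\[u=\bigl(1+(1-g)b(1+g)\bigr)\bigl(1+(1+h)b(1-h)\bigr).\]
Each factor is $1$ plus an element of square zero, so $u$ is a unit. Clearly $\varpi_2(u)=1$. To compute $\varpi_1(u)$ we may replace $b$ by $c-1$. With $\delta=c-c^2$ we have $g\delta=-\delta g$, and the product becomes
\[\bigl(1+\delta(1+g)\bigr)\bigl(1+\delta(1-h)\bigr)=1+2\delta+\delta^2(1+c)+\bigl(\delta(1-c^2)-\delta^2(1+c^2)\bigr)g=c.\qedhere\]
\end{proof}

\begin{theorem}\label{thm:integralexample}
There are non-isomorphic groupoids $\G$ and $\HH$, both ample, second-countable, minimal, effective and topologically principal, such that for every $R$ there is a diagonal-preserving $R$-algebra isomorphism $A_R(\HH)\to A_R(\G)$.
\end{theorem}
\begin{proof}
Let $\Gamma$ be the free product of $\mathfrak S_6$ and an infinite cyclic group $\langle z\rangle$. Let $u$ be as in Lemma \ref{lem:unit}. It acts on $\Z[\Omega]$ as a permutation $\sigma$ of $\Omega$, which is nontrivial on the first orbit and trivial on the second. In particular, $\sigma$ is not induced by an element of $\mathfrak S_6$. Let $\phi$ be the automorphism of $\Z[\Gamma]$ which fixes $\mathfrak S_6$ and sends $z$ to $uz$. Its inverse sends $z$ to $u^{-1}z$.

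Let $\pi$ list, each infinitely often, the following actions, in which $\mathfrak S_6$ acts on the factor $\Omega$ only:
\begin{enumerate}[label=(\alph*)]
\item the action on $\Omega$ in which $z$ acts trivially;
\item for each $m\geq0$ and each permutation $\zeta$ of $\Omega\times\{0,\ldots,m\}$, the action on $\Omega\times\{0,\ldots,m\}\times\Z/2\Z$ in which $z$ acts by $\zeta$ on the first two coordinates and adds $1$ to the last.
\end{enumerate}

We check that the actions of type (b) are jointly faithful. They are faithful on $\mathfrak S_6$. Any other element of $\Gamma$ has the form $w=g_0z^{e_1}g_1\cdots z^{e_m}g_m$, where $m\geq1$, $g_i\in\mathfrak S_6$, $e_i=\pm1$, and $g_i\neq1$ whenever $e_i=-e_{i+1}$. Choose $\omega_i\in\Omega\times\{i\}$, moved by $g_i$ if $g_i\neq1$, and prescribe
\[\zeta^{e_i}(g_i\omega_i)=\omega_{i-1}\qquad(1\leq i\leq m).\]
Two prescriptions could conflict only if $e_i=-e_{i+1}$ and $g_i\omega_i=\omega_i$, which is excluded. So they extend to a permutation $\zeta$. In the corresponding action, $w$ moves $(\omega_m,0)$ into $\Omega\times\{0\}\times\Z/2\Z$. Thus $\pi$ is a system.

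Each $\pi'_k=\pi_k\circ\phi$ is again a permutation representation. In type (a), $z$ now acts as $\sigma$. In type (b), $\zeta$ is replaced by $(\sigma\times\operatorname{id})\zeta$, which only permutes the actions of that type. So $\pi'$ is also a system, and Lemma \ref{lem:transfer} applies to $\G=\G_\pi$ and $\HH=\G_{\pi'}$ over every $R$.

Every orbit of type (b) has at least $12$ points, while the action of type (a) has two orbits of $6$ points in both systems. Hence $K_6(\pi)$ and $K_6(\pi')$ are the kernels of the actions of type (a). The first has index $720$. The second has index $|\langle\mathfrak S_6,\sigma\rangle|>720$. By Lemma \ref{lem:invariant}, $\G\not\cong\HH$.
\end{proof}

By Proposition \ref{prop:coe}, the actions of $S_\pi$ and $S_{\pi'}$ in the last proof are not continuously orbit equivalent. They are almost ample, effective and topologically principal, and their crossed products admit a diagonal-preserving isomorphism. So there is no coefficient ring for which the Hausdorff hypothesis can simply be deleted from \cite[Theorem 8.15]{CB}.

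\end{document}
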